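\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand*{\D}{{\rm d}}
\newcommand*{\cF}{{\cal F}}
\newcommand*{\cG}{{\cal G}}
\newcommand*{\cH}{{\cal H}}
\newcommand*{\cN}{{\cal N}}
\newcommand*{\sM}{{\sf M}}
\newcommand*{\fa}{\mathfrak{a}}
\newcommand*{\fb}{\mathfrak{b}}
\begin{document}

\title{Black hole perturbation in the Horndeski theory:\\
a necessary and sufficient stability criterion for the even-parity sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear stability of static, spherically symmetric, asymptotically flat black holes
with monotonic scalar hair in the full Horndeski theory.
The known conditions against ghost and gradient instabilities control only short wavelengths.
We put the even-parity action, mass terms included, in closed form and derive an exact identity
that compares the energies of different multipoles.
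When the ghost and gradient conditions hold, the identity implies that the number of unstable
modes cannot increase with the multipole $\ell$.
Exponential growth is then absent at every multipole if and only if a single second-order
ordinary differential equation, that of the static monopole, has a positive solution.
This last condition cannot be dropped: for each $\ell$ we construct a hairy black hole that
passes all the short-wavelength tests and is unstable at that multipole.
The same identity extends Derrick's theorem to spherical self-gravitating Horndeski solitons.
\end{abstract}
\maketitle

\section{Introduction}

Gravitational-wave observations now probe the region close to black hole horizons, where
general relativity (GR) could be distinguished from its alternatives by the presence of scalar
hair. A hairy solution can take part in such a test only if it is stable. One would therefore
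like a stability criterion that covers a whole class of theories and can be evaluated from the
background alone.

A natural class is the Horndeski theory~\cite{Horndeski}, which contains all single-scalar
models with second-order field equations. Kobayashi, Motohashi, and Suyama derived its quadratic
action around static spherical solutions in the odd-parity~\cite{KMS1} and
even-parity~\cite{KMS2} sectors, and found the conditions against ghosts and radial gradient
instabilities. In the odd-parity sector the local conditions already imply mode
stability~\cite{Ganguly}. In the even-parity sector two fields are coupled through an
$\ell$-dependent mass matrix, from which no stability condition could be extracted in
Ref.~\cite{KMS2}.

Kase and Tsujikawa~\cite{KT} obtained the large-$\ell$ part of this matrix, which gives the
angular propagation speeds. The resulting local conditions exclude many hairy
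solutions~\cite{MTT} and have been extended beyond the Horndeski theory~\cite{Boonserm}, but
both papers point out that they do not settle mode stability. Closest to the present work,
Mironov and Volkova~\cite{MV} computed the whole mass matrix in quadratic beyond-Horndeski
theories. Their conditions against tachyons are sufficient rather than necessary, and must be
checked for each $\ell$. For shift-symmetric solutions with time-dependent hair, the monopole
and dipole have been treated analytically~\cite{Charmousis,Iteanu}. Higher multipoles have been
studied numerically in particular models~\cite{Polar,Quadrupole,Hierarchy}.

In this paper we give a criterion that is both necessary and sufficient, and that covers all
multipoles at once. Let $\cN_\ell$ be the number of unstable even-parity modes with given
$(\ell,m)$. We prove that the ghost and gradient conditions imply
\begin{equation}
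\cN_0\ge\cN_1\ge\cN_2\ge\cdots. \label{chain}
\end{equation}
The infinitely many coupled problems with $\ell\ge2$ thus need not be solved, and only the
monopole remains to be tested. No restriction is placed on the form of the Horndeski functions
or on the strength of the hair. The result is analogous to the Antonov-Lebovitz theorem, which
reduces the stability of a Newtonian barotropic star to its radial stability~\cite{BT}. From
that subject we borrow the idea of trading the energy for a functional of an auxiliary
potential that solves a Poisson equation (see, {\em e.g.}, Ref.~\cite{LinZeng}).

Section~\ref{sec-bg} specifies the theory and our assumptions. In Sec.~\ref{sec-form} we reduce
the even-parity action, and in Sec.~\ref{sec-comp} we prove Eq.~\eqref{chain} and the criterion.
Section~\ref{sec-app} contains applications and Sec.~\ref{sec-con} our conclusions. The expansion
of the action and three estimates used in the proof are given in Appendices~\ref{app-a}
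and~\ref{app-b}.

\section{Horndeski theory and the black hole background}
\label{sec-bg}

With $X:=-(\partial\phi)^2/2$ and arbitrary functions $K$ and $G_i$ of $(\phi,X)$, the action is
\begin{align}
S=\int\D^4x\sqrt{-g}\Big\{&K-G_3\Box\phi+G_4R
+G_{4X}\left[(\Box\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\right]
+G_5G_{\mu\nu}\nabla^\mu\nabla^\nu\phi\nonumber\\
&-\tfrac16G_{5X}\left[(\Box\phi)^3-3\Box\phi(\nabla_\mu\nabla_\nu\phi)^2
+2(\nabla_\mu\nabla_\nu\phi)^3\right]\Big\}. \label{action}
\end{align}
The background is a solution of the form
\begin{equation}
g=-A(r)\D t^2+\frac{\D r^2}{B(r)}+r^2\Omega_{ab}\D\theta^a\D\theta^b,\qquad\phi=\phi(r),
\end{equation}
where $\Omega_{ab}$ is the metric of the unit sphere. A subscript $r$ denotes $\D/\D r$.

\subsection{Brief review of the local conditions}

The odd-parity sector is governed by~\cite{KMS1}
\begin{align}
\cF&=2G_4+B\phi_rX_rG_{5X}-2XG_{5\phi},\nonumber\\
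\cG&=2G_4-4XG_{4X}+2XG_{5\phi}+(A_r/A)B\phi_rXG_{5X},\label{FGH}\\
\cH&=2G_4-4XG_{4X}+2XG_{5\phi}+(2/r)B\phi_rXG_{5X},\nonumber
\end{align}
and is mode stable when all three are positive~\cite{Ganguly}. The even-parity sector involves
three more functions, $\mu$, $\Theta$, and $\kappa$, which we define from $K$ and $G_i$ in
Eq.~\eqref{defs}. In terms of the quantities $\Xi$, $\Gamma$, and $\Sigma$ of Ref.~\cite{KMS2}
they read
\begin{gather}
\mu=\sqrt B\,(2r\cH+\Xi\phi_r),\qquad
\Theta=\sqrt B\left(\frac{\Gamma\phi_r}{2}+\frac{A_r}{2A}\cH+\frac{\cG}{r}\right),\nonumber\\
\kappa=\frac{2r^2\Gamma\cH\Xi\phi_r^2-\cG\Xi^2\phi_r^2-4r^4\Sigma\cH^2/B}
{4\cH(2r\cH+\Xi\phi_r)^2}.\label{dictionary}
\end{gather}
We use the radial coordinate $x$ defined by
\begin{equation}
\D x=\frac{\D r}{\sqrt{AB}\,r^2\cH},
\end{equation}
and {\em a prime will always mean $\partial/\partial x$}. We also introduce
\begin{gather}
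\rho=\frac{\sqrt A}{r},\qquad
\eta=-\frac{\rho'}{\rho}=\sqrt{AB}\,r\cH\left(1-\frac{rA_r}{2A}\right),\qquad
f=Ar^2\cF\cH,\qquad\sigma=\frac{\cG}{\cH},\nonumber\\
\xi=\frac{\sqrt A\,r^2\cH^2}{\mu},\qquad\vartheta=\frac{\Theta}{\sqrt A\,\cH^2},\qquad
p=\xi\vartheta-\frac\sigma2,\qquad k=2\xi'-f.
\end{gather}
One combination of the background equations (Appendix~\ref{app-a}) is
\begin{equation}
\eta'=f. \label{bgeq}
\end{equation}
In the notation of Ref.~\cite{KMS2}, $k=Ar^2\cH(2{\cal P}_1-\cF)$, and the squared radial speeds
are $c_{s1}^2=\cG/\cF$ and $c_{s2}^2=4\cH\kappa/(2{\cal P}_1-\cF)$. The two even-parity conditions
found there are thus $k>0$ and $\kappa>0$.

\subsection{Assumptions}

We consider black holes with the following properties.
\begin{itemize}
\item[(A1)] For $r>r_h$ the background is smooth, $A,B>0$, $\phi_r\ne0$, $\mu\neq0$, and the
conditions of Refs.~\cite{KMS1,KMS2} hold: $\cF,\cG,\cH,k,\kappa>0$.
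\item[(A2)] At $r=r_h$, $A$ and $B$ are smooth and have simple zeros, and $\cF,\cG,\cH$ have
finite positive limits. As $r\to\infty$, we have $A,B\to1$ and $rA_r\to0$, the functions
$\cF,\cG,\cH,\mu/r$ have finite positive limits, and $r\Theta$ and $\kappa$ are bounded. The speed
$c_{s2}$ is bounded throughout the exterior.
\end{itemize}
It follows that $\xi>0$ and that $\sigma$ and $1/\sigma$ are bounded. The horizon lies at
$x=-\infty$, while spatial infinity lies at finite $x$. At large $r$,
\begin{equation}
\D x\asymp\D r/r^2,\qquad\rho\asymp1/r,\qquad\eta\asymp\xi\asymp r,\qquad f\asymp r^2,\qquad
p=O(1),\label{asym}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. The function
$D_1:=2\xi-\eta$ is positive near the horizon, because $\eta<0$ there. Since $D_1'=k$, it is
positive and increasing everywhere.

\section{Formulation of the even-parity perturbations}
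\label{sec-form}

\subsection{Decomposition and second-order Lagrangian}

Since $\phi_r\ne0$, we can set $\delta\phi=0$, as in Refs.~\cite{Franciolini,MV}. We also remove
the $ta$ components of the metric perturbation and the traceless part of its $ab$ components.
For $\ell\ge2$ these conditions determine the three gauge functions algebraically. The metric is
\begin{equation}
g=\Big(1+\frac{\nu}{\sqrt A\,\mu}\Big)^2\frac{\D r^2}{B}-Ae^{2\Phi}(\D t-h\,\D x)^2
+r^2e^{2\zeta}\Omega_{ab}(\D\theta^a+\nabla^a\alpha\,\D x)(\D\theta^b+\nabla^b\alpha\,\D x),
\label{metric}
\end{equation}
where $\nabla_a$ is the derivative on the unit sphere. Each of $\nu,\Phi,h,\zeta,\alpha$ is a
function of $(t,x)$ times a real normalized harmonic $Y_{\ell m}$. We define
\begin{equation}
L=\ell(\ell+1),\qquad\lambda=L-2,\qquad D=L\xi-\eta,\qquad\psi=2\zeta'+L\alpha-\nu.
\end{equation}
The last variable is the counterpart in our gauge of the variable $\psi$ of Ref.~\cite{KMS2}.
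Appendix~\ref{app-a} shows that the quadratic action is $\int\D t\,\D x\,{\cal L}$, with
\begin{align}
{\cal L}&=\Phi\,(D\nu+\lambda f\zeta-\psi'-\eta\psi)+T-V_L,\label{lag}\\
T&=\frac{L}{4\rho^2}(\rho^2h+\dot\alpha)^2-h(\dot\psi+2\eta\dot\zeta)
-\frac{f\dot\zeta^2+2\xi\dot\nu\dot\zeta}{\rho^2},\label{T}\\
V_L&=\kappa\nu^2+p\nu\psi-\frac\sigma4\psi^2-\lambda\xi\sigma\nu\zeta
+\frac{L\lambda\sigma}{4}\alpha^2.\label{V}
\end{align}
The constraint imposed by $\Phi$ and the definition of $\psi$ form the system
\begin{equation}
\psi'+\eta\psi=D\nu+\lambda f\zeta,\qquad2\zeta'=\psi+\nu-L\alpha.\label{con}
\end{equation}
Below, $\simeq$ denotes equality up to total derivatives.

\subsection{Perturbations with $\ell\ge2$}

Because $D=D_1+\lambda\xi>0$, Eq.~\eqref{con} determines $\nu$ and $\alpha$ from $\psi$ and
$\zeta$. We take as dynamical variables
\begin{equation}
u=\frac{\psi}{2D},\qquad v=\zeta-u.
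\end{equation}
Using $2D'=Lk+\lambda f$, we find
\begin{gather}
\nu=2u'+2\eta u+\Upsilon,\qquad\Upsilon:=\frac{Lku-\lambda fv}{D},\\
\nu\psi+\lambda f\zeta^2=Lku^2+\lambda fv^2+2\rho^2\left(Du^2/\rho^2\right)'.\label{nupsi}
\end{gather}

The equation for $h$ is $\rho^2h+\dot\alpha=2(\dot\psi+2\eta\dot\zeta)/L$. Substituting it and
then using Eqs.~\eqref{bgeq} and~\eqref{con}, we obtain
\begin{align}
L\rho^2T&=(\dot\psi+2\eta\dot\zeta)(\dot\nu-2\dot\zeta'-2\eta\dot\zeta)
-Lf\dot\zeta^2-2L\xi\dot\nu\dot\zeta\nonumber\\
&=\dot\nu\dot\psi+\lambda f\dot\zeta^2
-2\rho^2\big[(\dot\psi\dot\zeta+\eta\dot\zeta^2)/\rho^2\big]'.
\end{align}
Equation~\eqref{nupsi} holds for the time derivatives too, so the kinetic term is diagonal:
\begin{equation}
T\simeq\frac{1}{\rho^2}\Big(k\dot u^2+\frac\lambda Lf\dot v^2\Big).\label{kin}
\end{equation}

For the potential term we define the $\ell$-independent quadratic form
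$\sM(y_1,y_2)=\sM_{11}y_1^2+2\sM_{12}y_1y_2+\sM_{22}y_2^2$ by
\begin{equation}
\sM_{11}=\eta\vartheta-\frac{\vartheta'+\sigma}{2},\qquad
\sM_{12}=\frac{\sigma'-\eta\sigma-f\vartheta}{2},\qquad\sM_{22}=f\sigma,\label{M}
\end{equation}
and put $\Delta=\eta\vartheta-\sigma$. Adding $(\lambda\sigma\psi\zeta-\vartheta\psi^2/2)'$ to
$LV_L$ and eliminating $\psi'$ and $\alpha$ with Eq.~\eqref{con} gives
\begin{equation}
LV_L\simeq L\kappa\nu^2+\nu(\Delta\psi-\lambda\sigma\eta\zeta)
+\frac{\lambda\sigma}{4}(\nu-2\zeta')^2+\sM(\psi,\lambda\zeta).\label{V1}
\end{equation}
The terms linear in $\nu$ can be removed. Equation~\eqref{nupsi} and a completion of the square
give
\begin{align}
\Delta\nu\psi&\simeq\Delta(Lku^2+\lambda fv^2-\lambda f\zeta^2)+2D(2\eta\Delta-\Delta')u^2,\\
\frac\sigma4(\nu-2\zeta')^2-\sigma\eta\nu\zeta&\simeq\frac\sigma4(2v'+2\eta v-\Upsilon)^2
+[(\sigma\eta)'-\sigma\eta^2]\zeta^2,
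\end{align}
while Eqs.~\eqref{bgeq} and~\eqref{M} give
\begin{equation}
2\eta\Delta-\Delta'=2(\sM_{12}+\eta\sM_{11}),\qquad
(\sigma\eta)'-\sigma\eta^2=2(\sM_{22}+\eta\sM_{12})+f\Delta.\label{aux}
\end{equation}
Collecting terms, we arrive at the closed form
\begin{equation}
V_L\simeq\kappa(2u'+2\eta u+\Upsilon)^2+W_1u^2
+\frac\lambda L\Big[\frac\sigma4(2v'+2\eta v-\Upsilon)^2+W_2v^2\Big]
+\lambda\,\sM(2\xi u,u+v),\label{V2}
\end{equation}
where
\begin{equation}
W_1=k\Delta+2D_1(2\xi\sM_{11}+\sM_{12}),\qquad W_2=f\Delta+2\eta\sM_{12}.
\end{equation}

Equations~\eqref{kin} and~\eqref{V2} reproduce the radial speeds $c_{s1}$ and $c_{s2}$. At large
$\ell$ only the last term of Eq.~\eqref{V2} grows. The squared angular speeds are therefore the
eigenvalues of $\sM(2\xi u,u+v)$ relative to $ku^2+fv^2$, and positivity of $\sM$ is the angular
gradient condition studied in Ref.~\cite{KT}. For $\cG=\cH$, the inequality $\det\sM>0$ agrees
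with Eq.~(44) of Ref.~\cite{MV} at $F_4=0$.

\subsection{Monopole perturbation: $\ell=0$}

Here $\alpha$ is absent and $h$ is a second Lagrange multiplier. The two constraints state that
$\psi+2\eta\zeta$ is independent of $x$ and $t$. The constant describes a change of the static
background, and we set it to zero as in Ref.~\cite{KMS2}. With $u=\zeta$ we then have
\begin{equation}
\psi=-2\eta u,\qquad\nu=2u'+2\eta u,\qquad\nu u=\rho^2(u^2/\rho^2)'.
\end{equation}
It follows that $T\simeq k\dot u^2/\rho^2$ and
$V_0=\kappa\nu^2+(\sigma\eta-2\xi\Delta)\nu u-\sigma\eta^2u^2$. Integrating by parts and using
Eq.~\eqref{aux}, we find
\begin{equation}
V_0\simeq4\kappa(u'+\eta u)^2+W_0u^2,\qquad W_0=W_1-2\sM(2\xi,1).\label{V0}
\end{equation}

\subsection{Dipole perturbation: $\ell=1$}

The calculation for $\ell\ge2$ never divides by $\lambda$, so Eqs.~\eqref{kin} and~\eqref{V2}
remain valid at $\lambda=0$. The field $v$ drops out, reflecting the residual gauge freedom with
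which we can set $\zeta=0$. The only dynamical variable is $\psi=2D_1u$, and
$\nu=(\psi'+\eta\psi)/D_1$.

\section{Comparison of multipoles and the stability criterion}
\label{sec-comp}

\subsection{Energy and unstable modes}

A {\em configuration} of multipole $\ell$ is a smooth solution $U=(\psi,\zeta,\nu,\alpha)$ of
Eq.~\eqref{con} at fixed time, with $\zeta=0$ if $\ell=1$, and with $\alpha=0$ and
$\psi=-2\eta\zeta$ if $\ell=0$. For $U$ of compact support in the exterior we set
\begin{equation}
E_\ell[U]=\int V_L\,\D x,\qquad
\|U\|^2=\int\Big(ku^2+\frac\lambda Lfv^2\Big)\frac{\D x}{\rho^2},
\end{equation}
omitting the $v$ term for $\ell\le1$. We define $\cN_\ell$, which may be infinite, as the supremum
of the dimensions of the spaces of such configurations on which $E_\ell$ is negative definite. By
the min-max principle it counts the growing normal modes whenever the negative spectrum is
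discrete and bounded below.

The link with the dynamics does not need this spectral proviso. The radial speeds are bounded, and
both ends are at infinite tortoise distance. Smooth compactly supported data therefore have a
unique evolution, which remains compactly supported and conserves $\|\dot U\|^2+E_\ell[U]$.

If $\cN_\ell=0$, then $\|\dot U\|^2$ never exceeds the initial energy, and $\|U\|$ grows at most
linearly. We call the multipole {\em stable} in this case.

If $\cN_\ell>0$, we use the argument of Ref.~\cite{LMP}. Choose $U_0$ with
$E_\ell[U_0]=-\omega^2\|U_0\|^2<0$ and $\omega>0$. The data $(U_0,\omega U_0)$ have zero energy,
so $F=\|U\|^2$ obeys $\ddot F=4\|\dot U\|^2\ge\dot F^2/F$. Thus $\ln F$ is convex, and
$\|U(t)\|\ge e^{\omega t}\|U_0\|$.

\subsection{Comparison identity}

Equation~\eqref{V2} is not pointwise monotonic in $L$, because of $\Upsilon$. We now pass to
variables in which the dependence on $L$ is linear. Let $U$ be a configuration, and let $\beta$
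and $\varphi$ be any two functions related by
\begin{equation}
\beta'=f\varphi+\xi\sigma\nu.\label{P1}
\end{equation}
This relation does not contain $L$. Together with Eq.~\eqref{con} it gives
\begin{equation}
(\psi\varphi-\lambda\zeta\beta)'=\psi\Big(\varphi'-\eta\varphi-\frac\lambda2\beta\Big)
+\nu\Big(D\varphi-\frac\lambda2\beta\Big)+\frac{L\lambda}{2}\alpha\beta-\lambda\xi\sigma\nu\zeta.
\end{equation}
We subtract this from Eq.~\eqref{V} and complete the squares in $\alpha$ and $\psi$. With
$Z:=p\nu+\eta\varphi-\varphi'$, the result is
\begin{align}
V_L&=Q_L+\frac{L\lambda\sigma}{4}\Big(\alpha-\frac\beta\sigma\Big)^2
-\frac1\sigma\Big(Z+\frac\lambda2\beta-\frac\sigma2\psi\Big)^2
+(\psi\varphi-\lambda\zeta\beta)',\label{VQ}\\
Q_L&:=\kappa\nu^2+\frac1\sigma\Big(Z+\frac\lambda2\beta\Big)^2
-\nu\Big(D\varphi-\frac\lambda2\beta\Big)-\frac{L\lambda}{4\sigma}\beta^2.\label{Q}
\end{align}
The terms of order $L^2$ cancel in $Q_L$. To evaluate its slope, write
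\begin{equation}
\beta=\sigma y_1,\qquad\varphi=\vartheta y_1-\sigma y_2,
\end{equation}
and eliminate $\nu$ with Eq.~\eqref{P1}:
\begin{align}
\frac{\partial Q_L}{\partial L}
&=\frac\beta\sigma(\eta\varphi-\varphi'+\xi\vartheta\nu)-\xi\nu\varphi-\frac{\beta^2}{2\sigma}
\nonumber\\
&=y_1(\eta\varphi-\varphi')+y_2(\beta'-f\varphi)-\frac\sigma2y_1^2\nonumber\\
&=\sM(y_1,y_2)+\Big(\sigma y_1y_2-\frac\vartheta2y_1^2\Big)'.\label{slope}
\end{align}
This is the central step. The matrix that fixes the angular speeds at $\ell\to\infty$ is the
exact slope of $Q_L$ at every $\ell$.

Now let $U$ be a compactly supported configuration with $\ell\ge1$, and let $I=[x_1,x_2]$ contain
its support. On $I$ we choose $(\beta,\varphi)$ to solve Eq.~\eqref{P1} together with
\begin{equation}
\varphi'-\eta\varphi=\frac\lambda2\beta+p\nu-\frac\sigma2\psi,\qquad
\beta(x_1)=\beta(x_2)=0.\label{P2}
\end{equation}
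This removes the negative square from Eq.~\eqref{VQ}. The homogeneous system is equivalent to
\begin{equation}
(\rho\beta'/f)'=\tfrac12\lambda\rho\beta.\label{hom}
\end{equation}
Since $\lambda\ge0$, no nonzero solution of Eq.~\eqref{hom} vanishes at both ends. Hence
$(\beta,\varphi)$ exists, is unique, and depends linearly on $U$.

Let $\tilde U$ be a configuration of a lower multipole $\tilde\ell<\ell$ that has {\em the same
function} $\nu$ on $I$. Tildes will mark its quantities. Equation~\eqref{VQ} applies to $U$ and
$\tilde U$ with the same pair $(\beta,\varphi)$. Subtracting the two versions and using
Eq.~\eqref{slope}, whose boundary term vanishes with $\beta$, we obtain
\begin{align}
E_\ell[U]-\int_IV_{\tilde L}[\tilde U]\,\D x
={}&\int_I\Big\{(L-\tilde L)\sM(y_1,y_2)+\frac{L\lambda\sigma}{4}(\alpha-y_1)^2
+\frac\sigma4\big[\psi-\tilde\psi-(L-\tilde L)y_1\big]^2\Big\}\D x\nonumber\\
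&-\frac{\tilde L\tilde\lambda}{4}\int_I\sigma(\tilde\alpha-y_1)^2\,\D x
-\big[\tilde\psi\varphi\big]_{x_1}^{x_2}.\label{identity}
\end{align}

\subsection{Monotonicity in $\ell$}
\label{sec-mono}

Suppose that $\sM$ is positive semidefinite everywhere. The first line on the right-hand side of
Eq.~\eqref{identity} is then nonnegative. We show that the second line can be made arbitrarily
small, using three facts proved in Appendix~\ref{app-b}. Here $r_2=r(x_2)$.
\begin{itemize}
\item[(a)] For fixed $U$ and $x_1$, $\varphi(x_2)=O(1/r_2)$ as $r_2\to\infty$.
\item[(b)] If $\lambda>0$, every sequence of intervals exhausting the exterior has a subsequence
along which $\beta$, extended by zero, converges in $L^2(\D x)$.
\item[(c)] If $\lambda>0$, Eq.~\eqref{hom} has no nonzero solution in $L^2(\D x)$ on the whole
exterior.
\end{itemize}

{\em The case $\tilde\ell\le1$.} Here $\tilde L\tilde\lambda=0$, so only the boundary term remains.
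We fix $x_1$ and integrate Eq.~\eqref{con} outward:
\begin{equation}
\tilde\zeta=\frac\rho2\int_{x_1}^x\frac{\nu}{\rho}\,\D x\quad(\tilde\ell=0),\qquad
\tilde\psi=\rho\int_{x_1}^x\frac{D_1\nu}{\rho}\,\D x\quad(\tilde\ell=1).\label{low}
\end{equation}
This function vanishes for $x\le x_1$ and equals $c\rho$, with $c$ constant, beyond the support
of $U$. In both cases $\tilde\psi$ is bounded by Eq.~\eqref{asym}, so the boundary term is
$O(1/r_2)$ by (a).

To give $\tilde U$ compact support, we replace $c\rho$ by $c\rho\,\chi(r/r_2)$, where $\chi$ is
smooth, equals $1$ below $1$, and vanishes above $2$. For $r_2<r<2r_2$ we have $\chi'=O(r)$, and
$\tilde\nu$ equals $2c\rho\chi'$ or $c\rho\chi'/D_1$. Thus $\tilde\nu$, $\tilde\psi$, and
$\xi\tilde\zeta$ are bounded uniformly in $r_2$, and so is $V_{\tilde L}$. This region has length
$O(1/r_2)$ in $x$. Therefore
\begin{equation}
E_{\tilde\ell}[\tilde U]\le E_\ell[U]+O(1/r_2).\label{ineq1}
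\end{equation}

{\em The case $\tilde\ell\ge2$.} Every smooth $\tilde\psi$ of compact support defines a compactly
supported configuration with the given $\nu$, through
\begin{equation}
\tilde\zeta=\frac{\rho(\tilde\psi/\rho)'-\tilde D\nu}{\tilde\lambda f},\qquad
\tilde L\tilde\alpha=\tilde\psi+\nu-2\tilde\zeta'.
\end{equation}
The functions $\tilde\alpha$ so obtained form an affine subspace of $L^2(\D x)$. Two integrations
by parts show that a function orthogonal to all its directions is a weak, and hence smooth,
solution of Eq.~\eqref{hom} with $\tilde\lambda$ in place of $\lambda$. By (c) the subspace is
dense.

Let $\beta_\infty$ be the limit provided by (b). Choose $\tilde\psi$ so that $\tilde\alpha$ lies
within $\epsilon$ of $\beta_\infty/\sigma$ in $L^2(\D x)$, and then let $I$ grow along the
subsequence. The boundary term vanishes once $I$ contains the support of $\tilde U$, and we obtain
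\begin{equation}
E_{\tilde\ell}[\tilde U]\le E_\ell[U]+\tfrac14\tilde L\tilde\lambda\,\epsilon^2\sup\sigma.
\label{ineq2}
\end{equation}

Finally, let $\cal W$ be a finite-dimensional space on which $E_\ell$ is negative definite. We
apply the relevant construction to a basis of $\cal W$, with common intervals and a common
subsequence, and extend $U\mapsto\tilde U$ linearly. All the auxiliary equations are linear, so
the errors in Eqs.~\eqref{ineq1} and~\eqref{ineq2} can be made uniformly small on the unit sphere
of $\cal W$. Then $E_{\tilde\ell}[\tilde U]<0$ for every nonzero $U\in{\cal W}$. In particular the
map is injective, and $\cN_{\tilde\ell}\ge\dim{\cal W}$. We have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\em Assume (A1) and (A2). If $\sM$ is positive semidefinite for all
$r>r_h$, then $\cN_0\ge\cN_1\ge\cN_2\ge\cdots$.}

\subsection{The stability criterion}

The condition on $\sM$ is necessary for stability. If it fails at some point, there are smooth
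compactly supported functions $y_1,y_2$ with $\int\sM(y_1,y_2)\D x<0$. Take $\psi=y_1$ and
$\zeta=y_2/\lambda$. Equation~\eqref{con} gives $\nu=O(1/L)$, and Eq.~\eqref{V1} gives
$LE_\ell\to\int\sM(y_1,y_2)\D x$. Every sufficiently high multipole is therefore unstable.

For the monopole, we put $u=\rho w$ in Eq.~\eqref{V0}, so that
$E_0=\int\rho^2(4\kappa w'^2+W_0w^2)\D x$. A form of this type with $\kappa>0$ is nonnegative on
the compactly supported functions of an open interval if and only if its Euler-Lagrange equation
has a positive solution there~\cite{Hartman}. Combining these two facts with Theorem~1 gives our
main result.

\medskip
\noindent{\bf Theorem 2.} {\em A black hole satisfying (A1) and (A2) is stable at every
even-parity multipole $\ell\ge0$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] $\sM$ is positive semidefinite for all $r>r_h$, that is,
\begin{equation}
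2f\sigma\,(2\eta\vartheta-\vartheta'-\sigma)\ge(\sigma'-\eta\sigma-f\vartheta)^2;\label{crit1}
\end{equation}
\item[(ii)] the equation
\begin{equation}
(4\kappa\rho^2w')'=\rho^2W_0\,w\label{crit2}
\end{equation}
has a solution that is positive for all $r>r_h$.
\end{itemize}
If either condition fails, some smooth compactly supported data grow exponentially.}
\medskip

Since (A1) already ensures odd-parity mode stability~\cite{Ganguly}, the criterion decides
stability against perturbations of both parities.

\section{Application to specific models}
\label{sec-app}

\subsection{Minimally coupled scalar field}

Let $G_4=1/2$ and $G_3=G_5=0$, with $K(\phi,X)$ arbitrary. Then $\cF=\cG=\cH=1$ and
$\Xi=\Gamma=0$, and the definitions give $\vartheta=1/\xi-\eta/f$ and $f'=2f^2\vartheta$. Hence
$\sM_{11}=(k+f)/(4\xi^2)$ and $\sM_{12}=-f/(2\xi)$, so that
\begin{equation}
\sM(2\xi u,u+v)=ku^2+fv^2,\qquad W_0=-\frac kf(f+\eta^2),\qquad
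W_1=\frac kf(f-\eta^2),\qquad W_2=-(f+\eta^2).\label{minimal}
\end{equation}
Condition (i) holds automatically. For these black holes radial stability is therefore
equivalent to stability at all multipoles, whatever the scalar potential.

\subsection{General relativity}

As a check, take the Schwarzschild solution of mass $M$, for which $k=\kappa=0$, $f=r^2A$,
$\eta=r-3M$, and $D=\lambda r/2+3M$. The field $u$ disappears. In terms of $\Psi=rv$ and
$\D r_*=\D r/A$, the kinetic energy is $(\lambda/L)\int\dot\Psi^2\D r_*$, and Eqs.~\eqref{V2}
and~\eqref{minimal} give
\begin{equation}
E_\ell=\frac\lambda L\int\Big\{\Big[\frac{\partial\Psi}{\partial r_*}
+\Big(\frac{\lambda A}{2D}-\frac{M}{r^2}\Big)\Psi\Big]^2
+\frac{(L-1)f-\eta^2}{r^4}\Psi^2\Big\}\D r_*.
\end{equation}
After an integration by parts the coefficient of $\Psi^2$ in the braces becomes
\begin{equation}
A\,\frac{\lambda^2(\lambda+2)r^3+6\lambda^2Mr^2+36\lambda M^2r+72M^3}{r^3(\lambda r+6M)^2},
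\end{equation}
which is the Zerilli potential~\cite{Zerilli}.

\subsection{Unstable black holes that satisfy all local conditions}

We next show that the local conditions alone do not protect any multipole. Take the minimally
coupled model with $K=X-{\cal V}(\phi)$, in which all speeds equal that of light. We use the
inverse method~\cite{Bronnikov}, in which the potential is reconstructed from the solution. For
the metric $-A\D t^2+\D\bar r^2/A+r(\bar r)^2\D\Omega^2$, two Einstein equations read
\begin{equation}
r_{\bar r\bar r}=-\tfrac12r\phi_{\bar r}^2,\qquad(A/r^2)_{\bar r}=-2(\bar r-3M)/r^4,
\end{equation}
with a constant $M>0$. For monotonic $\phi$ the third defines ${\cal V}(\phi)$, and the scalar
equation follows from the Bianchi identity.

Choose $\phi_{\bar r}=\varepsilon b(\bar r)$ with $b=\bar r^{-2}+\Lambda b_1$, where $\Lambda>0$
and $b_1\ge0$ is a nonzero smooth bump. Require $r-\bar r\to0$ and $A\to1$ at infinity. For small
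$\varepsilon$ this is an $O(\varepsilon^2)$ deformation of the Schwarzschild metric. It satisfies
(A1), (A2), and (i), with $\kappa=k/(4f)$ and $k/f=\varepsilon^2r^2b^2/2+O(\varepsilon^4)$. For
$v=0$ and $u=\rho w$, Eqs.~\eqref{V2}, \eqref{V0}, and~\eqref{minimal} give
\begin{equation}
E_\ell=\frac{\varepsilon^2}{2}\int Ab^2\left\{w'^2+[(L-1)f-\eta^2]w^2\right\}\D x
+O(\varepsilon^4),
\end{equation}
where the coefficients take their Schwarzschild values.

At the horizon $f\to0$ and $\eta^2\to M^2$. For any given $\ell$ there is thus a compact interval
outside the horizon on which $(L-1)f<\eta^2$. Let $w$ have compact support and equal $1$ on that
interval, and let $b_1$ be supported inside it. Taking first $\Lambda$ large and then
$\varepsilon$ small makes $E_\ell$ negative. By Theorem~1 this black hole is unstable at all the
multipoles $0,1,\ldots,\ell$.

\subsection{Gauss-Bonnet coupling}

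Gauss-Bonnet couplings provide the main known examples of hairy black holes that pass the local
tests~\cite{MTT,Boonserm}. For those obeying (A1) and (A2), Theorem~2 has two consequences.

First, a verification of Eq.~\eqref{crit1} and of radial stability establishes stability at all
multipoles. It is not necessary to compute polar spectra one multipole at a time, as in
Ref.~\cite{Polar}.

Second, if a radially stable solution is unstable at some $\ell\ge1$, it must violate
Eq.~\eqref{crit1}, and it is then unstable at all sufficiently large $\ell$. This is consistent
with the quadrupole instability~\cite{Quadrupole} and the angular gradient
instability~\cite{MMT,Hierarchy} found numerically on radially stable scalarized branches.
Theorem~2 shows that the former cannot occur without the latter.

\subsection{Solitons}

Finally, replace the horizon by a regular center. Assume that (A1) holds for $r>0$, that the
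conditions at infinity in (A2) hold, and that $\sM$ is positive definite. Assume also that $K$ and
$G_i$ are smooth near $X=0$ and that $\cG,\cH>0$ at $r=0$. Near the center $\phi_r$ and $A_r$ are
$O(r)$ and $B=1+O(r^2)$. The expressions in Ref.~\cite{KMS2} then give $\Xi,\Sigma=O(r^2)$ and
$\Gamma=O(1)$, whence $\xi\asymp r$, $p=O(r^2)$, and $\kappa=O(r^4)$.

Take $\varphi=0$ and $\beta=\chi(r/r_2)-\chi(r/r_1)$ with $r_1\ll r_2$, and define $\nu$ by
Eq.~\eqref{P1}. This $\nu$ is uniformly bounded and is supported in the two transition regions.
At $L=2$, Eq.~\eqref{Q} reduces to $Q_2=(\kappa+p^2/\sigma)\nu^2$. By Eq.~\eqref{slope},
\begin{equation}
\int Q_0\,\D x=O(r_1)+O(1/r_2)-2\int\beta^2\,\sM(1/\sigma,\vartheta/\sigma^2)\,\D x,
\end{equation}
which is negative for small $r_1$ and large $r_2$.

Construct a monopole configuration from $\nu$ by Eq.~\eqref{low}, with $r(x_1)<r_1$, and cut it off
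at a radius $r_3\gg r_2$ as in Sec.~\ref{sec-mono}. Equation~\eqref{VQ} at $L=0$ gives
$E_0\le\int Q_0\,\D x+O(1/r_3)<0$. Hence {\em every such soliton is radially unstable}, in the
sense that the monopole operator has negative spectrum for any self-adjoint boundary condition at
the center. This is a version of Derrick's theorem~\cite{Derrick} for arbitrary Horndeski
functions, with gravity included. Earlier extensions include Galileons in flat
space~\cite{Endlich} and scaling arguments in curved space~\cite{Carloni}.

\section{Conclusion}
\label{sec-con}

We have reduced the linear stability of static, spherically symmetric, asymptotically flat
Horndeski black holes to local inequalities and one ordinary differential equation. The even-parity
action takes the closed form of Eqs.~\eqref{kin} and~\eqref{V2}. Its dependence on the multipole is
controlled exactly by the angular gradient matrix $\sM$, through Eq.~\eqref{identity}. Once the
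ghost and gradient conditions hold, the mass terms left open in Ref.~\cite{KMS2} can produce an
instability only if they produce one in the monopole.

Stability here means nonnegative conserved energy and no exponential growth, multipole by
multipole. We have not shown decay or nonlinear stability. The proof requires a monotonic,
time-independent scalar profile. Profiles with turning points, time-dependent hair, and other
asymptotics remain to be treated.

\appendix

\section{Expansion of the action}
\label{app-a}

Let $s$ be the proper radial distance of the background, and let $N=\sqrt A$. In the gauge
$\phi=\phi(s)$ we write $g=n^2\D s^2+\gamma_{ij}(\D x^i+n^i\D s)(\D x^j+n^j\D s)$ and
$E_{ij}=(\partial_s\gamma_{ij}-D_in_j-D_jn_i)/2$. Let $e_1,e_2,e_3$ be the elementary symmetric
polynomials of the matrix $E^i{}_j$. In this appendix $R$ and $G^i{}_j$ are the Ricci scalar and
the Einstein tensor of $\gamma_{ij}$.

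The decomposition of the action~\eqref{action} along surfaces of constant $\phi$ is given in
Eqs.~(7)--(15) of Ref.~\cite{GLPV} for a timelike normal. It rests on the Gauss-Codazzi relations
and integration by parts, and carries over to a spacelike normal when the unit normal is
multiplied by $i$. With $z=\phi_s/n$, so that $X=-z^2/2$, it reads
\begin{gather}
S=\int\D s\,\D^3x\sqrt{-\gamma}\,
\big(\pi_0+\pi_1e_1+\pi_2e_2+\pi_3e_3+q_4R+q_5G^i{}_jE^j{}_i\big),\label{ADM}\\
\pi_0=n\Big(K+z\!\int\!G_{3\phi}\D z\Big),\qquad
\pi_1=2zG_{4\phi}-zG_3+\!\int\!G_3\D z,\qquad
\pi_2=\frac2n(G_4-2XG_{4X}+XG_{5\phi}),\nonumber\\
\pi_3=-\frac{z^3G_{5X}}{n^2},\qquad
q_4=n\Big(G_4+\frac z2\!\int\!G_{5\phi}\D z\Big),\qquad q_5=zG_5-\!\int\!G_5\D z.\nonumber
\end{gather}
The coefficients are functions of $(s,n)$ and obey
\begin{equation}
2\partial_nq_4=n\pi_2,\qquad\partial_nq_5=-n\pi_3.\label{horn}
\end{equation}
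On the background $n=1$ and $E^i{}_j={\rm diag}(\fa,\fb,\fb)$, with $\fa=N_s/N$ and $\fb=r_s/r$.
Equation~\eqref{FGH} becomes $\cH=\pi_2+\pi_3\fb$, $\cG=\pi_2+\pi_3\fa$, and
$\cF=2q_4+\partial_sq_5$, and we have $\eta=Nr^2\cH(\fb-\fa)$. Let
\begin{equation}
\Pi=\pi_0+\pi_1(\fa+2\fb)+\pi_2(2\fa\fb+\fb^2)+\pi_3\fa\fb^2,\qquad
P=\Pi+\frac{2q_4-q_5\fa}{r^2}.
\end{equation}
In terms of partial derivatives evaluated on the background, we define
\begin{equation}
\mu=-r^2P_{n\fa},\qquad\Theta=-\tfrac12P_{n\fb},\qquad
\kappa=-\frac{r^4\cH}{2\mu^2}P_{nn}+\xi\vartheta-\frac\sigma4.\label{defs}
\end{equation}

For any function $c(s)$ one has, under the integral in Eq.~\eqref{ADM}, $c\,e_1\simeq-c_s$ and
$c\,G^i{}_jE^j{}_i\simeq c_sR/2$. Using these two relations we arrange that $q_5=0$, $2q_4=\cF$,
and $\Pi_\fa=0$ on the background. No derivative with respect to $n$ is affected. Since
$\Pi_\fa-\Pi_\fb/2=(\fb-\fa)\cH$, we then have $Nr^2\Pi_\fb=-2\eta$.

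In the metric~\eqref{metric}, put $\hat\nu=\nu/(N\mu)$ and
$(\hat h,\hat\alpha)=(h,\alpha)/(Nr^2\cH)$. With
${\cal D}=\partial_s+\hat h\partial_t-\nabla^a\hat\alpha\nabla_a$, we have exactly
\begin{equation}
\delta\fa:=E^t{}_t-\fa={\cal D}\Phi+\dot{\hat h},\qquad
\delta\fb:=\tfrac12E^a{}_a-\fb={\cal D}\zeta-\tfrac12\nabla^2\hat\alpha.
\end{equation}
The traceless part of $E^a{}_b$ is that of $-\nabla^a\nabla_b\hat\alpha$, and its square integrates
over the sphere to $L\lambda\hat\alpha^2/2$. To first order,
\begin{equation}
E_{ta}=-\tfrac12\nabla_a(N^2\hat h+r^2\dot{\hat\alpha}),\qquad
\delta G^t{}_t=-\frac{\lambda\zeta}{r^2},\qquad
\delta G^a{}_a=-\frac{L\Phi}{r^2}-\frac{2\ddot\zeta}{N^2}.
\end{equation}
There are three contributions to the quadratic Lagrangian.

The first consists of the curvature term and the terms of degree at most one in
$\delta E^i{}_j$, all at $n=1$. Through second order and up to total derivatives they are
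\begin{equation}
e^\Phi\big\{e^{2\zeta}(Nr^2\Pi-2\eta\,\delta\fb)+N\cF(1-\nabla^2\zeta)\big\}
-\frac{r^2\cF}{N}\dot\zeta^2.
\end{equation}
The terms linear in $\Phi$ and $\zeta$ must vanish, so $-Nr^2\Pi=N\cF=\eta_s$. This proves
Eq.~\eqref{bgeq}. The braces then equal
$-(\eta e^{2\zeta})_s-\eta\hat h\,\partial_te^{2\zeta}+\eta\nabla_a(e^{2\zeta}\nabla^a\hat\alpha)
+\eta_s(1-\nabla^2\zeta)$, and the quadratic part is
\begin{equation}
\Phi(\lambda N\cF\zeta-2\eta\,\delta\fb)-2\eta\hat h\dot\zeta-\frac{r^2\cF}{N}\dot\zeta^2.
\label{part1}
\end{equation}

The second is the part of $\pi_2e_2+\pi_3e_3$ quadratic in $\delta E^i{}_j$:
\begin{equation}
Nr^2\Big[2\cH\,\delta\fa\,\delta\fb+\cG\Big(\delta\fb^2-\frac{L\lambda}{4}\hat\alpha^2\Big)\Big]
+\frac{L\cH}{4N}(N^2\hat h+r^2\dot{\hat\alpha})^2.\label{part2}
\end{equation}

The third consists of the terms containing $\hat\nu$. Using the background equation $P_n=0$, the
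identity $R=-2G^i{}_i$, and Eq.~\eqref{horn}, we find
\begin{equation}
Nr^2\hat\nu\big(\tfrac12P_{nn}\hat\nu+P_{n\fa}\delta\fa+P_{n\fb}\delta\fb
-\cG\,\delta G^t{}_t-\cH\,\delta G^a{}_a\big).\label{part3}
\end{equation}

We add Eqs.~\eqref{part1}--\eqref{part3}, multiply by $\D s/\D x=Nr^2\cH$, and substitute the
first-order relations $Nr^2\cH\,\delta\fa=\Phi'+\dot h$ and $2Nr^2\cH\,\delta\fb=\psi+\nu$. The
terms containing $\delta\fa$ combine into $\psi(\Phi'+\dot h)$. Integrating these and the term
$\nu\ddot\zeta$ by parts gives Eqs.~\eqref{lag}--\eqref{V}.

At $\zeta=0$ the result is one half of the Lagrangian of Ref.~\cite{KMS2} at $\delta\phi=0$, with
$H_0=-2\Phi$ and $H_2=2\hat\nu$. Comparison with the coefficients $a_3$, $c_5$, and $c_6$ of that
paper gives $a_3=-N\mu/2$, $c_5=-N\Theta$, and $4\sqrt B\,c_6=Nr^2P_{nn}$, from which
Eq.~\eqref{dictionary} follows.

\section{Estimates for the auxiliary problem}
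\label{app-b}

Let $J(x)=\int_{-\infty}^x(f/\rho)\,\D x$. By (A2), $J\asymp\rho\asymp\sqrt{r-r_h}$ and
$\D x\asymp\D r/(r-r_h)$ near the horizon, so $J$ and $\rho$ are square integrable there. At
infinity $J\asymp r^2$. Let $U$ be supported in $[x_-,x_+]$, and let $C$ denote constants
independent of the endpoints being varied. Equations~\eqref{P1} and~\eqref{P2} give
\begin{equation}
(\rho\varphi\beta)'=\rho\Big(f\varphi^2+\frac\lambda2\beta^2\Big)
+\rho\Big[\xi\sigma\nu\varphi+\Big(p\nu-\frac\sigma2\psi\Big)\beta\Big].\label{en}
\end{equation}
Outside the support $\rho\varphi\beta$ is nondecreasing, and it vanishes at $x_1$ and $x_2$. Hence
$\varphi\beta\ge0$ on $[x_1,x_-]$ and $\varphi\beta\le0$ on $[x_+,x_2]$. In these regions
$(\beta^2)'=2f\varphi\beta$ and $(\rho^2\varphi^2)'=\lambda\rho^2\varphi\beta$, so $|\beta|$ and
$|\rho\varphi|$ do not increase as one moves away from the support. Integrating
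$\beta'=\rho\varphi J'$, we obtain
\begin{equation}
|\beta(x)|\le|\rho\varphi|(x_-)\,J(x)\quad(x\le x_-),\qquad
|\beta(x_+)|\ge|\rho\varphi|(x_2)\,[J(x_2)-J(x_+)].\label{tails}
\end{equation}

(a) Put $H^2=\int_I\rho f\varphi^2\D x$. For fixed $x_1$, Eq.~\eqref{P1} gives $|\beta|\le C(1+H)$
on $[x_1,x_+]$. Integrating Eq.~\eqref{en} over $I$ then gives $H^2\le C(1+H)$. Thus $\beta(x_+)$
is bounded. The second inequality in Eq.~\eqref{tails} gives $(\rho\varphi)(x_2)=O(r_2^{-2})$, which
is the claim.

(b) For $\lambda>0$, the integral of Eq.~\eqref{en} and the Cauchy-Schwarz inequality bound
$\int_I\rho(f\varphi^2+\lambda\beta^2/2)\D x$ uniformly in $I$. Since $(\beta,\varphi)$ solves a
fixed linear system of ordinary differential equations, a subsequence converges locally uniformly.
Moreover $|\beta|\le CJ$ for $x\le x_-$, and $|\beta|\le C$ on the rest of the exterior, which has
finite length in $x$. Dominated convergence gives convergence in $L^2(\D x)$.

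(c) Let $\beta\in L^2(\D x)$ be a nonzero solution of Eq.~\eqref{hom}, and put $\varphi=\beta'/f$.
Near the horizon $(\rho\varphi)'=\lambda\rho\beta/2$ is integrable, so $\rho\varphi$ is bounded. Then
$\beta'=\rho\varphi J'$ is integrable, and $\beta$ has a limit, which must be zero. Thus
$\rho\varphi\beta\to0$ at the horizon. Equation~\eqref{en} without its source terms gives
$\varphi\beta>0$ everywhere, so $|\rho\varphi|$ is positive and increasing. Consequently $|\beta|$
grows at least as fast as $J\asymp r^2$. This contradicts square integrability with respect to
$\D x\asymp\D r/r^2$.

\end{document}
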